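\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{obs}[equation]{Observation}
\numberwithin{equation}{section}

\title{Characterizing $k$-Mixing in Random Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $k$-mixing if any two of its $k$-colourings are joined by a sequence of single vertex recolourings. For three colours, and for circular colourings of ratio below four, mixing is characterized by the winds of cycles. No comparable characterization is expected for $k\ge4$.

We give one for every $k\ge 3$ in the random bipartite graph $G(n,n,\rho)$. If $\rho\gg n^{-2/(k-1)}$, then with high probability this graph is $k$-mixing if and only if every copy of $K_{\lfloor k/2\rfloor,\lfloor k/2\rfloor}$ lies in a copy of $K_{\lfloor (k+1)/2\rfloor,\lceil (k+1)/2\rceil}$. We deduce that $k$-mixing, although not a monotone property, has a sharp threshold in this range. It lies at $(k\log n/4n)^{2/k}$ for even $k$ and at $((k^2-1)\log n/2kn^2)^{1/k}$ for odd $k$.
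\end{abstract}

\maketitle

\textbf{Keywords:} graph theory, colouring, mixing, random graphs, reconfiguration

\section{Introduction}

Which graphs are $k$-mixing? For $k=3$ there is a complete answer. Cereceda, van den Heuvel and Johnson~\cite{Mixing3} show that a connected bipartite graph fails to be $3$-mixing exactly when it folds to $C_6$. Brewster and Moore~\cite{BM} explain this through the winds of cycles, and so characterize mixing for all circular colourings of ratio between $2$ and $4$. Their method stops at ratio $4$, where recolouring no longer preserves winds. For $k\ge4$, deciding whether a graph is $k$-mixing is co-NP-hard~\cite{Bousquet} and has been conjectured to be PSPACE-complete~\cite{Mixing3,BM}. Thus one does not expect concise obstructions for all graphs.

In this paper we ask what obstructs mixing in a typical bipartite graph of a given density. For each $k$ we find a single local obstruction, on at most $k$ vertices. We show that with high probability it decides $k$-mixing in the random bipartite graph, over the whole range of densities in which that graph contains a copy of $K_{k,k}$ minus a perfect matching. The latter graph, which we call the \emph{crown}, is the example used in~\cite{Connectedness} to show that an extra colour can destroy mixing. We then determine the sharp threshold for $k$-mixing. In particular, the behaviour of the crown turns out to be typical at suitable densities.

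The closest earlier result we know is due to Anastos and Frieze~\cite{AF}. They prove that a sparse random graph of large average degree $d$ is $k$-mixing when $k$ is somewhat larger than $d/\log d$. There, mixing comes from having many colours. In our setting the number of colours is fixed, and mixing comes from having many edges. Our characterization has the same form as the theorem of Linial and Meshulam~\cite{LM} on random complexes and the theorems of DeMarco, Hamm and Kahn~\cite{DHK} and Baron and Kahn~\cite{BK} on cycle spaces: a global property holds as soon as its simplest local obstruction disappears. We also use a familiar idea from the study of random colourings of bipartite graphs, namely that the colours are divided between the two sides with few exceptions; see for example~\cite{EG}. Here we must control every colouring, and we must remove the exceptions entirely.

Our results concern random graphs. They do not settle the worst case complexity conjectures of~\cite{Mixing3,BM}. The next section gives the definitions, the theorems and a plan of the proofs.

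\section{Definitions and statements of results}

All colourings are proper. A $k$-colouring $f$ \emph{reconfigures} to $g$ if $g$ can be reached from $f$ through $k$-colourings by changing one vertex at a time. A graph is \emph{$k$-mixing} if every $k$-colouring reconfigures to every other.

Throughout, $k\ge3$ is fixed and $a=\lfloor k/2\rfloor$. The graph $G=G(n,n,\rho)$ has sides $X$ and $Y$ of size $n$, and each edge between them is present independently with probability $\rho=\rho(n)$. We write w.h.p.\ for ``with probability tending to $1$''. Logarithms are natural, and implied constants may depend on $k$. For a set $Z$ within one side, $N(Z)$ is the set of vertices with a neighbour in $Z$, and $\Gamma(Z)$ is the set of vertices of the other side adjacent to all of $Z$.

A \emph{seed} is a pair $(S,T)$ of $a$-sets $S\subseteq X$ and $T\subseteq Y$ with all edges between them present. It is \emph{closed} if it lies in no copy of $K_{\lfloor (k+1)/2\rfloor,\lceil (k+1)/2\rceil}$. Explicitly:
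\begin{itemize}
\item for even $k$, the seed is closed if $\Gamma(T)=S$ and $\Gamma(S)=T$;
\item for odd $k$, it is closed if no edge joins $\Gamma(T)\setminus S$ to $\Gamma(S)\setminus T$.
\end{itemize}
For example, when $k=3$ a closed seed is an edge in no $4$-cycle, and when $k=4$ it is a $4$-cycle in no $K_{2,3}$. Our main result is the following.

\begin{thm}\label{thm:char}
Fix $k\ge3$ and suppose $\rho\, n^{2/(k-1)}\to\infty$. Then w.h.p.\ $G$ is $k$-mixing if and only if $G$ has no closed seed.
\end{thm}

To state the threshold, let
\[
\rho_k=\left(\frac{k\log n}{4n}\right)^{2/k}\ \text{ for even $k$},\qquad
\rho_k=\left(\frac{(k^2-1)\log n}{2kn^2}\right)^{1/k}\ \text{ for odd $k$}.
\]

\begin{thm}\label{thm:threshold}
Fix $k\ge3$ and $\varepsilon>0$, and suppose $\rho\, n^{2/(k-1)}\to\infty$. If $\rho\le(1-\varepsilon)\rho_k$, then w.h.p.\ $G$ is not $k$-mixing. If $\rho\ge(1+\varepsilon)\rho_k$, then w.h.p.\ $G$ is $k$-mixing.
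\end{thm}

Two consequences are immediate. The first comes from searching for a closed seed.

\begin{cor}
In the range of Theorem~\ref{thm:char}, there is an $O(n^{k+1})$ time algorithm which w.h.p.\ decides correctly whether $G$ is $k$-mixing.
\end{cor}

\begin{cor}
Let $k\ge4$ and $\frac2k<\alpha<\frac2{k-1}$. Then w.h.p.\ $G(n,n,n^{-\alpha})$ is $j$-mixing for every $3\le j\le k-1$, but is not $k$-mixing.
\end{cor}

The proofs use the parameters
\[
\Lambda=\begin{cases}2n\rho^a & k\text{ even},\\ n^2\rho^k & k\text{ odd},\end{cases}
\qquad \Lambda_k=\frac{2a(k-a)}{k}\log n,
\qquad \nu=\binom na^2\rho^{a^2}e^{-\Lambda}.
\]
We will see that $\nu$ is asymptotically the expected number of closed seeds. Note that $\Lambda=\Lambda_k$ when $\rho=\rho_k$. If $1\le\Lambda=O(\log n)$, then $\rho=n^{-2/k+o(1)}$ and
\begin{equation}\label{eq:nu}
\Lambda_k-\Lambda-O(1)\le\log\nu\le\Lambda_k-\Lambda+O(\log\log n).
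\end{equation}

Besides the Chernoff bounds, we use the inequalities of Harris and Janson (see~\cite{JLR}). If each event $E_i$ asks for a fixed set of edges to be present and has probability $p_i$, then
\[
\prod_i(1-p_i)\le\Pr(\text{no $E_i$ occurs})\le\exp\Big(-\sum_ip_i+\Delta\Big),
\]
where $\Delta$ is the sum of $\Pr(E_i\cap E_j)$ over all $i\ne j$ whose edge sets meet.

In Section~\ref{sec:frozen} we show that a closed seed gives a colouring in which some vertices can never move. The converse is the larger part of the work. We divide the colours between the two sides and recolour the vertices that are on the wrong side for as long as possible. We then show that this process can only become stuck on a closed seed. Section~\ref{sec:even} does this for even $k$. Section~\ref{sec:odd} treats odd $k$, where one colour belongs to neither side. The theorems are assembled in Section~\ref{sec:proofs}.

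\section{Closed seeds and frozen sets}\label{sec:frozen}

A nonempty set $F$ is \emph{frozen} under a $k$-colouring if each vertex of $F$ has neighbours in $F$ of all $k-1$ other colours.

\begin{obs}\label{obs:frozen}
If some $k$-colouring of $G$ has a frozen set, then $G$ is not $k$-mixing.
\end{obs}

\begin{proof}
No vertex of the set can be the first of the set to change. Hence the colouring does not reconfigure to the one obtained by permuting the colours cyclically.
\end{proof}

Let $(S,T)$ be a closed seed, with $S=\{x_1,\dots,x_a\}$ and $T=\{y_1,\dots,y_a\}$. Name the colours $\alpha_1,\dots,\alpha_a,\beta_1,\dots,\beta_a$, together with $0$ if $k$ is odd. The \emph{colouring of the seed} is defined as follows. Give $y_i$ the colour $\alpha_i$ and $x_i$ the colour $\beta_i$. A vertex of $X\setminus\Gamma(T)$ receives $\alpha_i$ for the least $i$ such that it is not adjacent to $y_i$. Likewise, a vertex of $Y\setminus\Gamma(S)$ receives $\beta_i$ for the least $i$ such that it is not adjacent to $x_i$. The sets
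\[
U_0=\Gamma(T)\setminus S\quad\text{and}\quad V_0=\Gamma(S)\setminus T,
\]
which are empty for even $k$, receive $0$. This colouring is proper because the seed is closed.

First we find the probability that a seed is closed.

\begin{lem}\label{lem:prob}
Suppose $\Lambda=O(\log n)$. Fix a set $Z$ of $O(1)$ vertices and condition on $G[Z]$. A closed seed of $G[Z]$ is closed in $G$ with probability $(1+o(1))e^{-\Lambda}$. Two distinct closed seeds of $G[Z]$ are both closed in $G$ with probability at most $(1+o(1))e^{-2\Lambda}$.
\end{lem}

\begin{proof}
We have $n\rho^{a+1}\le n^{-1/k+o(1)}$. For even $k$, a seed can be extended by any of $2n-O(1)$ vertices outside $Z$, each with probability $\rho^a$. For odd $k$, it can be extended by any of $n^2-O(n)$ pairs outside $Z$, each with probability $\rho^k$; the pairs with just one vertex outside $Z$ have total probability $O(n\rho^{a+1})$. In both cases the probabilities sum to $\Lambda+o(1)$ and their squares sum to $o(1)$. Harris's inequality gives the lower bound.

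For the upper bounds, apply Janson's inequality to the extensions, of one seed or of both, whose new vertices lie outside $Z$. Suppose $k$ is even. Distinct closed seeds of $G[Z]$ differ on both sides. So two dependent extensions use the same new vertex and together need at least $a+1$ edges, giving $\Delta=O(n\rho^{a+1})=o(1)$. Suppose $k$ is odd. Two dependent extensions either share one new vertex and need at least $k+a+1$ edges, or share both and need at least $k+1$. Hence $\Delta=O(\Lambda n\rho^{a+1}+\Lambda\rho)=o(1)$.
\end{proof}

A seed is not itself frozen, so we must find further vertices to hold it in place. Given disjoint sets $U_1,\dots,U_a\subseteq X$ and $V_1,\dots,V_a\subseteq Y$, their \emph{core} is what remains after repeatedly deleting any vertex with no remaining neighbour in one of the $a$ opposite sets. The core does not depend on the order of deletion.

\begin{lem}\label{lem:core}
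Suppose these $2a$ sets are fixed, each has size $(1+o(1))w$, and $\rho w\to\infty$. Then w.h.p.\ the core contains at least half of each set.
\end{lem}

\begin{proof}
Let $r=\lceil w/4a\rceil$. The probability that $r$ vertices of some $U_i$ and $r$ vertices of some $V_j$ span no edge is at most $a^22^{3w}e^{-\rho r^2}=o(1)$. Assume this does not happen.

Charge each deleted vertex to the ordered pair consisting of its own set and a set in which it has no remaining neighbour. Suppose some pair receives $r$ charges, and stop when this first occurs. Each set has lost at most $ar\le w/3$ vertices. Thus the second set of the pair still has $r$ vertices, and none of them is adjacent to any of the $r$ charged vertices, a contradiction. So each set loses fewer than $ar$ vertices in total.
\end{proof}

\begin{lem}\label{lem:freeze}
Suppose $\Lambda\to\infty$ and $\Lambda=O(\log n)$. Conditional on a fixed pair $(S,T)$ being a closed seed, w.h.p.\ its colouring has a frozen set.
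\end{lem}

\begin{proof}
At first condition only on $(S,T)$ being a seed, and let $D=n\rho^a$. Expose the edges at $S\cup T$. If $k$ is odd, also expose the edges at $U_0\cup V_0$. This decides whether the seed is closed. For $1\le i\le a$, let $U_i$ consist of the vertices of $X$ whose neighbourhood in $T$ is exactly $T\setminus\{y_i\}$. Define $V_i\subseteq Y$ symmetrically.

For even $k$, put $U_i'=U_i$, $V_i'=V_i$ and $w=D/\rho$. For odd $k$, put $U_i'=U_i\cap N(V_0)$, $V_i'=V_i\cap N(U_0)$ and $w=D^2$; in this case $D=n^{1/k+o(1)}$ and $\rho D\to0$. In both cases $\rho w\ge\Lambda/2\to\infty$. By the Chernoff bounds, the following hold with probability $1-\exp(-n^{\Omega(1)})$:
\begin{itemize}
\item every $U_i'$ and $V_i'$ has size $(1+o(1))w$;
\item if $k$ is odd, then $U_0$ and $V_0$ have size $(1+o(1))D$, each vertex of $V_0$ has at least $D/2$ neighbours in each $U_i'$, and each vertex of $U_0$ has at least $D/2$ neighbours in each $V_i'$.
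\end{itemize}
The seed is closed with probability $n^{-O(1)}$ by Lemma~\ref{lem:prob}. So these statements hold w.h.p.\ when we condition on it being closed.

The edges between the sets $U_i'$ and $V_j'$ are still unexposed. By Lemma~\ref{lem:core}, w.h.p.\ their core $C$ contains at least half of each. By symmetry, given its size, $C\cap U_i'$ is a uniformly random subset of $U_i'$. Hence, for odd $k$, the probability that it contains half of $U_i'$ but no neighbour of a given vertex of $V_0$ is at most $2^{-D/2}$. So w.h.p.\ each vertex of $V_0$ has a neighbour in each $C\cap U_i'$, and symmetrically for $U_0$.

We check that $S\cup T\cup U_0\cup V_0\cup C$ is frozen. The set $U_i$ has colour $\alpha_i$ and $V_i$ has colour $\beta_i$. The vertex $x_i$ sees every $\alpha_j$ in $T$, and sees $\beta_j$ in $C\cap V_j'$ for $j\neq i$. A vertex of $C\cap U_i'$ sees $\alpha_j$ in $T$ for $j\ne i$, and sees every $\beta_j$ in $C$. For odd $k$, both kinds of vertex also see $0$ in $V_0$, while a vertex of $U_0$ sees every $\alpha_j$ in $T$ and every $\beta_j$ in $C$. The other side is symmetric.
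\end{proof}

We can now prove one direction of the characterization.

\begin{prop}\label{prop:lower}
Suppose $\rho\, n^{2/(k-1)}\to\infty$ and $\Lambda=O(\log n)$.
\begin{enumerate}[(a)]
\item If $\Lambda=O(1)$, or if both $\Lambda\to\infty$ and $\nu\to\infty$, then w.h.p.\ $G$ has a closed seed and is not $k$-mixing.
\item If $\Lambda\to\infty$ and $\nu=O(1)$, then the probability that $G$ has a closed seed and is $k$-mixing tends to $0$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with a standard estimate. Consider the copies in $G$ of a fixed $r$-regular bipartite graph with $r\le k-1$, and let $E$ be their expected number. Two copies sharing $v\ge1$ vertices share at most $rv/2$ edges. Since $n\rho^{r/2}\to\infty$, the expected number of ordered pairs of copies sharing a vertex is $o(E^2)$.

Suppose $\Lambda=O(1)$. Write the crown with vertices $u_c\in X$ and $v_c\in Y$ for each colour $c$, where $u_cv_{c'}$ is an edge exactly when $c\ne c'$. Then $x_i=u_{\beta_i}$ and $y_i=v_{\alpha_i}$ form a closed seed of the crown. Count the labelled induced copies of the crown for which this seed is closed in $G$. By Lemma~\ref{lem:prob} and the estimate above, this count has mean $(1+o(1))e^{-\Lambda}E$ and second moment at most $(1+o(1))e^{-2\Lambda}E^2$. By Chebyshev's inequality such a copy exists w.h.p. The colouring of its seed gives colour $c$ to $u_c$ and $v_c$. Thus the copy is frozen, and Observation~\ref{obs:frozen} applies.

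Now suppose $\Lambda\to\infty$. By Lemma~\ref{lem:prob} and the same estimate, the number of closed seeds has mean $(1+o(1))\nu$ and second moment at most $(1+o(1))(\nu^2+\nu)$. By Lemma~\ref{lem:freeze}, the expected number of closed seeds whose colouring has no frozen set is $o(\nu)$. If $\nu\to\infty$, then w.h.p.\ there are at least $\nu/2$ closed seeds and some of them give a frozen set. If $\nu=O(1)$, then w.h.p.\ every closed seed gives a frozen set.
\end{proof}

\section{Mixing with an even number of colours}\label{sec:even}

We begin with two observations which hold for both parities. Given a colouring, let $X_c$ and $Y_c$ be the sets of vertices of colour $c$ in $X$ and in $Y$. The colouring is \emph{full} if all $2k$ of these sets are nonempty.

\begin{obs}\label{obs:full}
Any two $k$-colourings of $G$ which are not full reconfigure to each other.
\end{obs}

\begin{proof}
If, say, $X_c=\emptyset$, recolour all of $Y$ with $c$ and then all of $X$ with one other colour. As $k\ge3$, the colourings so obtained can be joined by recolouring one side at a time.
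\end{proof}

A \emph{split} is a partition $(A,B)$ of the colours. Its \emph{exceptional classes} are the sets $Y_c$ for $c\in A$ and $X_c$ for $c\in B$, and their vertices are \emph{exceptional}. A full colouring is \emph{stable} for the split if every exceptional vertex has a neighbour in every exceptional class of the other side.

\begin{obs}\label{obs:split}
Fix a full colouring and a split.
\begin{enumerate}[(a)]
\item A vertex with a neighbour in every exceptional class of the other side is exceptional.
\item The colouring reconfigures, with the exceptional classes only shrinking, to one which is stable or not full.
\end{enumerate}
\end{obs}

\begin{proof}
A vertex of $X$ which sees every colour of $A$ has its colour in $B$. An exceptional vertex of $X$ with no neighbour in $Y_c$, for some $c\in A$, can be recoloured with $c$ and then ceases to be exceptional. The same holds for $Y$.
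\end{proof}

In both this section and the next, we study lists of disjoint nonempty sets $X_1,\dots,X_a\subseteq X$ and $Y_1,\dots,Y_a\subseteq Y$. We call such a list a \emph{system}, and always write
\begin{gather*}
S=\bigcup_i X_i,\qquad T=\bigcup_i Y_i,\qquad I=\bigcap_i N(Y_i),\qquad J=\bigcap_i N(X_i),\\
s=|S|,\qquad t=|T|,\qquad \sigma=s+t,\qquad P=\prod_i|X_i|,\qquad Q=\prod_i|Y_i|.
\end{gather*}
Since the sets are nonempty,
\begin{equation}\label{eq:PQ}
P\ge s-a+1\ge s/a\quad\text{and}\quad Q\ge t-a+1\ge t/a.
\end{equation}

For the rest of this section, let $k=2a$, so that $a\ge2$. Put $\lambda=n\rho^a=\Lambda/2$, and assume
\begin{equation}\label{eq:evenwindow}
0.99\Lambda_k\le\Lambda\le 2k\log n,
\end{equation}
that is, $0.495\,a\log n\le\lambda\le k\log n$. Let $\delta=1/(200k)$ and $m=\lfloor\delta/\rho\rfloor$. Our first task is to find a balanced split with small exceptional classes.

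\begin{lem}\label{lem:evensplit}
W.h.p.\ every full colouring has a split with $|A|=|B|=a$ whose exceptional classes all have size at most $m$.
\end{lem}

\begin{proof}
Let $w=\lambda/\rho$ and $M=\lceil3\log n/\rho\rceil$, and let $\gamma\le1/50$ be a small positive constant. We claim that the following hold w.h.p.
\begin{enumerate}[(i)]
\item Any $M$ vertices of $X$ and $M$ vertices of $Y$ span an edge.
\item Any $a-1$ vertices of one side have $(1+o(1))w$ common neighbours.
\item Take at most $k$ disjoint subsets of one side, each of size $1$ or $m$, with at most $a-2$ of size $1$. Then more than $kM$ vertices of the other side have a neighbour in each of them.
\item If $W\subseteq X$ and $W'\subseteq Y$ are common neighbourhoods as in (ii), then any $\gamma w$ vertices of $W$ and $\gamma w$ vertices of $W'$ span an edge.
\item If $W$ is a common neighbourhood as in (ii), $U\subseteq W$ and $|W\setminus U|\le2\gamma w$, then at most $m$ vertices of the other side have no neighbour in $U$.
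\end{enumerate}

Statement (i) fails with probability at most $n^{2M}e^{-\rho M^2}=o(1)$, and (ii) follows from the Chernoff bounds. In (iii), the number of vertices counted is binomial with mean at least $(\delta/2)^kn\rho^{a-2}=\Omega(\rho^{-2}\log n)$. It is therefore at most $kM$ with probability $\exp(-\Omega(\rho^{-2}\log n))$, while there are only $\exp(O(\rho^{-1}\log n))$ choices of sets.

For (iv) and (v), expose the edges at the vertices defining $W$ and $W'$, and assume these sets have the size given in (ii). Then (iv) fails with probability at most $2^{3w}\exp(-\rho(\gamma w-a)^2)=n^{-\omega(1)}$, as $\rho w\to\infty$. In (v), a given vertex misses $U$ with probability at most $e^{-(1-3\gamma)\lambda}\le n^{-0.45a}$. Since $m=n^{1/a-o(1)}$, the probability that $m$ vertices do so is at most
\[
(en^{1-0.45a}/m)^m\le n^{-m/3}.
\]
There are at most $e^{\eta w}$ choices of $U$, where $\eta\to0$ as $\gamma\to0$. Choose $\gamma$ so that $k\eta<\delta/6$. Then $e^{\eta w}n^{-m/3}=n^{-\omega(1)}$. A union bound over the defining vertices proves the claim.

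Now take a full colouring. Put $c$ in $A$ if $|Y_c|\le|X_c|$, and in $B$ otherwise. By (i), each exceptional class has size less than $M$. Call it \emph{light} if its size is at most $m$. Each side has at least $a-1$ light exceptional classes. Otherwise we could apply (iii) to one vertex from each light class and $m$ vertices from each other exceptional class of that side, contradicting Observation~\ref{obs:split}(a).

Choose $A_1\subseteq A$ and $B_1\subseteq B$, each consisting of $a-1$ colours with light classes. Let $g$ and $h$ be the two remaining colours. Pick one vertex from $Y_c$ for each $c\in A_1$, and let $W$ be their common neighbourhood. Define $W'$ from $B_1$ in the same way. No vertex of $W$ has a colour in $A_1$, and at most $am\le\gamma w$ have a colour in $B_1$. Hence all but $\gamma w$ vertices of $W$ have colour $g$ or $h$, and the same holds for $W'$. In particular, in each of $W$ and $W'$ one of these colours occurs at least $\gamma w$ times. By (iv), neither colour does so in both sets. After possibly exchanging the names $g$ and $h$, it follows that
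\[
|W\setminus X_g|\le2\gamma w\quad\text{and}\quad|W'\setminus Y_h|\le2\gamma w.
\]
By (v), $|Y_g|\le m$ and $|X_h|\le m$. The split $(A_1\cup\{g\},B_1\cup\{h\})$ is as required.
\end{proof}

\begin{prop}\label{prop:even}
Let $k$ be even and assume \eqref{eq:evenwindow}. Then w.h.p.\ $G$ has a closed seed or is $k$-mixing. If $\Lambda=2k\log n$, then w.h.p.\ $G$ has no full colouring.
\end{prop}

\begin{proof}
Assume the conclusion of Lemma~\ref{lem:evensplit}. By Observation~\ref{obs:split}(a), the exceptional classes of any full colouring form a system, with sets of size at most $m$, such that
\begin{equation}\label{eq:outer}
I\subseteq S\quad\text{and}\quad J\subseteq T.
\end{equation}
If $G$ is not $k$-mixing, then Observations~\ref{obs:full} and~\ref{obs:split}(b) give such a system which also satisfies
\begin{equation}\label{eq:inner}
S\subseteq I\quad\text{and}\quad T\subseteq J.
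\end{equation}

Fix a system with sets of size at most $m$, and let $R=P+Q$. By \eqref{eq:PQ}, we have $R\ge\sigma-2a+2$ and $\sigma\le aR$. A vertex of $X\setminus S$ lies in $I$ with probability at least $(1-\delta)^a\rho^aQ$, and a vertex of $Y\setminus T$ lies in $J$ with probability at least $(1-\delta)^a\rho^aP$. These events are independent, so \eqref{eq:outer} has probability at most $e^{-0.995\lambda R}$.

If $\lambda=k\log n$, this is at most $n^{-1.9\sigma}$. There are at most $\sigma^kn^\sigma$ systems of total size $\sigma$. Summing over $\sigma$ proves the second assertion.

Condition \eqref{eq:inner} concerns only the edges between $S$ and $T$, so it is independent of \eqref{eq:outer}. As $\rho^aR\le1$, its probability is at most
\[
\min\{(\rho^aQ)^s,(\rho^aP)^t\}\le(\lambda R/n)^{\sigma/2}.
\]
Once the sizes of the $2a$ sets are given, there are at most $(ekn/\sigma)^\sigma$ systems. The expected number which satisfy both conditions is therefore at most
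\[
n^{\sigma/2}(e^2k^2\lambda)^{\sigma/2}(R/\sigma)^{\sigma/2}e^{-0.995\lambda R}
\le n^{\sigma/2}e^{-0.99\lambda R}\le n^{\sigma/2-0.49aR}.
\]
Here we used $(R/\sigma)^{\sigma/2}\le e^{R/2}$, $\sigma\le aR$ and $\lambda\to\infty$. If $\sigma=2a+j$ with $j\ge1$, then $R\ge j+2$, and the last exponent is at most
\[
0.02a-j(0.49a-0.5)\le-0.44j.
\]
There are at most $(j+1)^k$ choices of sizes, so the sum over $j\geq1$ is $o(1)$. Thus w.h.p.\ any such system satisfying \eqref{eq:outer} and \eqref{eq:inner} consists of single vertices, in which case $(S,T)$ is a closed seed.
\end{proof}

\section{Mixing with an odd number of colours}\label{sec:odd}

In this section let $k=2a+1$, and assume
\begin{equation}\label{eq:oddwindow}
0.99\Lambda_k\le\Lambda\le7k^2\log n.
\end{equation}
Recall that $\Lambda_k=\frac{2a(a+1)}k\log n$. In particular $\Lambda\ge\log n$. Put $D=n\rho^a$, so that $D=n^{1/k+o(1)}$ and $\rho D^2=\Lambda$. Let $M=\lceil2\log(n\rho)/\rho\rceil$. Since $\log(n\rho)=(\frac{2a-1}k+o(1))\log n$ and $\frac{2a-1}{a(a+1)}\le\frac12$, we have
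\begin{equation}\label{eq:M}
M\le0.6D^2
\end{equation}
for large $n$.

One side of a split now has more colours than the other, and one exceptional class is necessarily large. We leave this class out of the system and recover it from the others. For a system, write
\[
U=I\setminus S\quad\text{and}\quad V=J\setminus T.
\]

\begin{lem}\label{lem:oddrandom}
W.h.p.\ the following hold.
\begin{enumerate}[(i)]
\item Any $M$ vertices of $X$ and $M$ vertices of $Y$ span an edge.
\item Any $a-1$ vertices of one side have $(1+o(1))D/\rho$ common neighbours.
\item If $Z_1,\dots,Z_a$ are disjoint nonempty subsets of one side, each of size at most $D^{3/2}$, then $|\bigcap_iN(Z_i)|=(1+o(1))D\prod_i|Z_i|$.
\item Every system with no edge between $U$ and $V$ satisfies $\rho|U||V|\le2\sigma\log n$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) fails with probability at most $\big((en/M)^2e^{-\rho M}\big)^M=o(1)$, and (ii) follows from the Chernoff bounds. For (iii), let $z=\max_i|Z_i|$. As $\rho z\to0$, the count is binomial with mean $(1+o(1))D\prod_i|Z_i|\ge Dz/2$. A relative error of $D^{-1/3}$ has probability $\exp(-\Omega(D^{1/3}z))$, and there are at most $n^{az}$ choices of sets.

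For (iv), expose the edges at $S\cup T$. This determines $U$ and $V$ but reveals no edge between them. So a given system violates (iv) with probability at most $n^{-2\sigma}$. There are at most $(kn)^\sigma$ systems of total size $\sigma$, and a union bound finishes the proof.
\end{proof}

Call a system \emph{admissible} if no edge joins $U$ to $V$, and $|X_i|\le|U|<M$ for every $i$. The next two lemmas are deterministic consequences of (i)--(iv).

\begin{lem}\label{lem:oddsystem}
Assume \textup{(i)--(iv)}. After possibly exchanging the sides, the following hold. If $G$ has a full colouring, then it has an admissible system. If $G$ is not $k$-mixing, then it has an admissible system satisfying \eqref{eq:inner}.
\end{lem}

\begin{proof}
By (i), a full colouring has a split whose exceptional classes have size less than $M$. Exchanging the sides if needed, assume $|A|\le a$. If $|A|\le a-1$, then (ii) and Observation~\ref{obs:split}(a) give at least $D/(2\rho)>kM$ exceptional vertices in $X$, which is impossible. So $|A|=a$ and $|B|=a+1$.

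Let $Y_1,\dots,Y_a$ be the exceptional classes in $Y$. The set $I$ is nonempty by (iii), and all its colours lie in $B$. Let $b$ be a most frequent colour on $I$. For each of the $a$ other colours $c\in B$, take the vertices of $I$ with colour $c$, or a single vertex of $X$ with colour $c$ if there are none. These are the sets $X_1,\dots,X_a$. Then $U$ is the set of vertices of $I$ with colour $b$, so $|X_i|\le|U|<M$. A vertex of $V$ sees every colour of $B\setminus\{b\}$ and does not have a colour in $A$. Hence $V$ also has colour $b$, and the system is admissible.

If $G$ is not $k$-mixing, then by Observations~\ref{obs:full} and~\ref{obs:split}(b) we may take the colouring to be stable for the split. Then every exceptional vertex of $X$ lies in $I$, so the sets $X_i$ are entire exceptional classes, and \eqref{eq:inner} holds.
\end{proof}

\begin{lem}\label{lem:sizes}
Assume \textup{(i)--(iv)}. Every admissible system satisfies
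\begin{equation}\label{eq:sizes}
|I|=(1+o(1))DQ,\qquad |J|=(1+o(1))DP,\qquad |U|\ge\frac{|I|}{a+1},\qquad |V|\ge\frac{DP}3,
\end{equation}
and also $\Lambda PQ\le6k\sigma\log n$.
\end{lem}

\begin{proof}
We have $|I|\le|U|+s\le(a+1)|U|=O(D^2)$. Applying (iii) to subsets shows that each $Y_i$ has size at most $D^{3/2}$. Hence $|I|=(1+o(1))DQ$. It follows that $t\le aQ=O(D)$ and that $t=o(|U|)$, so $\sigma\le k|U|$. Now (iv) gives $|V|\le2k\log n/\rho=O(D^2)$, and therefore $|J|\le|V|+t=O(D^2)$. Repeating the first argument, we obtain $|J|=(1+o(1))DP$ and $s=O(D)$.

Next we show that $t\le0.61D$. Suppose $t>D/2$. By \eqref{eq:PQ}, we have $|I|\ge(1-o(1))Dt$, so $s=o(|I|)$. Thus $(1-o(1))Dt\le|U|<M$, and the bound follows from \eqref{eq:M}. Consequently $|V|\ge|J|-t\ge DP/3$.

Finally $|U|\ge DQ/k$, so $\rho|U||V|\ge\Lambda PQ/(3k)$. The last assertion now follows from (iv).
\end{proof}

\begin{prop}\label{prop:odd}
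Let $k$ be odd and assume \eqref{eq:oddwindow}. Then w.h.p.\ $G$ has a closed seed or is $k$-mixing. If $\Lambda=7k^2\log n$, then w.h.p.\ $G$ has no full colouring.
\end{prop}

\begin{proof}
Assume (i)--(iv). By \eqref{eq:PQ}, we have $\sigma\le k\max\{P,Q\}$. So Lemma~\ref{lem:sizes} shows that every admissible system has
\[
\Lambda\min\{P,Q\}\le6k^2\log n.
\]
This is impossible when $\Lambda=7k^2\log n$, and Lemma~\ref{lem:oddsystem} then gives the second assertion. In general it shows that $\min\{s,t\}\le K$, where $K=6k^3$.

It remains to count the systems which have $\min\{s,t\}\le K$, satisfy \eqref{eq:inner} and \eqref{eq:sizes}, and have no edge between $U$ and $V$. Conditions \eqref{eq:inner} and \eqref{eq:sizes} are decided by the edges at $S\cup T$. Given those edges, the last condition has probability at most $e^{-\rho|U||V|}$. Let $r=\max\{s,t\}$, and let $K'>K$ be a sufficiently large constant.

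\smallskip\noindent\textbf{Case 1: $r>K'$.}

Suppose first that $t\le K$. There are $O(n^K)$ choices for the sets $Y_i$. Expose the edges at $T$. We need only consider the outcome $|I|=O(D)$. As $S\subseteq I$, there are then at most $(a|I|)^r=n^{(1/k+o(1))r}$ choices for the sets $X_i$. Since $t$ is bounded, $|V|=(1+o(1))DP$, and so
\[
\rho|U||V|\ge(1-o(1))\frac{\Lambda(r-a)}{a+1}.
\]
If instead $s\le K$, we count in the same way using $T\subseteq J$. Now $|U|=(1+o(1))DQ$, and so
\[
\rho|U||V|\ge(1-o(1))\frac{\Lambda(r-a)}{3}.
\]
By \eqref{eq:oddwindow}, both $\Lambda/(a+1)$ and $\Lambda/3$ are at least $\frac{1.32}k\log n$. Hence the expected number of systems with a given $r$ is
\[
O\big(n^{K+(1/k+o(1))r-1.3(r-a)/k}\big)\le n^{-r/(4k)},
\]
by the choice of $K'$. The sum over $r$ is $o(1)$.

\smallskip\noindent\textbf{Case 2: $r\le K'$ and $\sigma=2a+j$ with $j\ge1$.}

Here $\rho|U||V|=(1+o(1))\Lambda PQ$, and $PQ\ge P+Q-1\ge j+1$. Condition \eqref{eq:inner} requires at least $ar\ge a\sigma/2$ edges between $S$ and $T$. The expected number of systems is therefore
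\[
O\big(n^\sigma\rho^{a\sigma/2}\big)\,e^{-(1-o(1))\Lambda(j+1)}\le n^{\theta+o(1)},
\]
where
\[
\theta=\frac{a+1}k\big(2a+j-1.98a(j+1)\big)=\frac{a+1}k\big(0.02a-j(1.98a-1)\big)<0.
\]

Thus w.h.p.\ neither case occurs, and the same is true with the sides exchanged. If $G$ is not $k$-mixing, the system given by Lemma~\ref{lem:oddsystem} must then consist of single vertices. By \eqref{eq:inner} the pair $(S,T)$ is a seed, and by admissibility it is closed.
\end{proof}

\section{The characterization and the threshold}\label{sec:proofs}

Let $C_k=2k$ for even $k$, and $C_k=7k^2$ for odd $k$.

\begin{proof}[Proof of Theorems~\ref{thm:char} and~\ref{thm:threshold}]
By passing to subsequences, we may assume that one of the following cases holds.

\smallskip\noindent\textbf{Case 1: $\Lambda\ge C_k\log n$.}

First suppose equality holds. By Propositions~\ref{prop:even} and~\ref{prop:odd}, w.h.p.\ there is no full colouring. Next consider any $a$-sets $S\subseteq X$ and $T\subseteq Y$. Say that they \emph{extend} if, after adding all edges between them, they form a seed which is not closed. By Lemma~\ref{lem:prob}, the probability that some pair does not extend is $O(n^{2a}e^{-\Lambda})=o(1)$.

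Both properties, having no full colouring and having every pair extend, are preserved when edges are added. So both hold w.h.p.\ for all larger $\rho$. Hence w.h.p.\ $G$ has no closed seed and, by Observation~\ref{obs:full}, is $k$-mixing.

\smallskip\noindent\textbf{Case 2: $\Lambda\le C_k\log n$, and either $\Lambda=O(1)$ or $\Lambda,\nu\to\infty$.}

By Proposition~\ref{prop:lower}(a), w.h.p.\ $G$ has a closed seed and is not $k$-mixing.

\smallskip\noindent\textbf{Case 3: $\Lambda\le C_k\log n$, $\Lambda\to\infty$ and $\nu=O(1)$.}

By \eqref{eq:nu}, we have $\Lambda\ge0.99\Lambda_k$ for large $n$. One implication of Theorem~\ref{thm:char} is Proposition~\ref{prop:lower}(b). The other is Proposition~\ref{prop:even} or Proposition~\ref{prop:odd}.

\smallskip
This proves Theorem~\ref{thm:char}. If $\rho\le(1-\varepsilon)\rho_k$, then \eqref{eq:nu} places us in Case~2. If $\rho\ge(1+\varepsilon)\rho_k$, then we are in Case~1, or in Case~3 with $\nu\to0$. In the latter case w.h.p.\ there is no closed seed, by Lemma~\ref{lem:prob}. Theorem~\ref{thm:threshold} follows.
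\end{proof}

\section{Conclusion}

For $k=3$, Theorem~\ref{thm:char} covers every $\rho\gg1/n$. It says that in a random bipartite graph, the wind condition of~\cite{Mixing3,BM} holds as soon as every edge lies in a $4$-cycle. For $k\ge4$ winds are no longer invariant, but the local description survives.

We have not treated $\rho=O(n^{-2/(k-1)})$ for $k\ge4$. A frozen set induces a subgraph of minimum degree at least $k-1$, so well below this density it must have unbounded size, and closed seeds alone cannot be the explanation. We expect that large frozen sets take their place.

\begin{conj}
For every $k\ge4$ there is a constant $C$ such that, for each fixed $\varepsilon>0$ and all $C/n\le\rho\le(1-\varepsilon)\rho_k$, w.h.p.\ $G(n,n,\rho)$ is not $k$-mixing.
\end{conj}

It would also be interesting to find the threshold for $(p,q)$-mixing, and to see how it changes as $\frac pq$ passes through $4$.

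\end{document}
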